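\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\HD}{\mathrm{HD}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Ch}{\widehat{\mathbb C}}

\begin{document}
\title{Ruelle's property for Fuchsian groups of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Fuchsian groups of the second kind that have Ruelle's property. First we show, for an arbitrary Kleinian group, that the Hausdorff dimension of the limit set is real-analytic under quasiconformal deformation wherever it exceeds a certain dimension at infinity. We then prove the converse for Fuchsian groups of the second kind: Ruelle's property holds exactly when every deformation has this gap. Finally, we show that analyticity on the full deformation space forces the dimension at infinity of the group to be $0$ or $1/2$. If the injectivity radius is bounded below, such analyticity holds if and only if this number is $0$.
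\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a non-elementary Kleinian group, with limit set $\Lambda(\Gamma)$ and ordinary set $\Omega(\Gamma)$. Let $\rho$ be the distance in hyperbolic space $\mathbb H^3$, fix a base point $o$, and write $|g|=\rho(o,go)$. The \emph{exponent} of a set $A\subset\Gamma$ is the infimum of the $s>0$ for which $\sum_{g\in A}e^{-s|g|}$ converges. For $A=\Gamma$ this sum is the Poincar\'e series $P_\Gamma(s)$, and the exponent is the critical exponent $\delta(\Gamma)\in(0,2]$. A limit point is \emph{escaping} if the geodesic ray towards it eventually leaves every compact subset of $\mathbb H^3/\Gamma$. These points form the set $\Lambda_e(\Gamma)$. By Bishop and Jones \cite{BJ}, the Hausdorff dimension of the limit set is
\begin{equation}\label{BJ}
\HD(\Lambda(\Gamma))=\max\{\delta(\Gamma),\HD(\Lambda_e(\Gamma))\}.
\end{equation}

Now let $G$ be a Fuchsian group acting on the unit disk $\Delta$, which we also regard as a plane in $\mathbb H^3$ with $o=0$. It is of the second kind if $\Lambda(G)\ne\partial\Delta$. Let $M(G)$ be the set of $G$-compatible Beltrami coefficients on $\Ch$ with $\|\mu\|_\infty<1$, and let $M^+(G)$ consist of those that vanish outside $\Delta$. For such a $\mu$, let $f_\mu$ be the normalized quasiconformal map with dilatation $\mu$, and put $G_\mu=f_\mu Gf_\mu^{-1}$. As in \cite{Bi3,HZ}, $G$ has \emph{Ruelle's property} if $t\mapsto\HD(\Lambda(G_{\mu_t}))$ is real-analytic for every holomorphic family $(\mu_t)$ in $M^+(G)$. If this holds for all holomorphic families in $M(G)$, we speak of the \emph{strong Ruelle property}.

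Ruelle \cite{Ru} established analyticity for cocompact groups in 1982. Anderson and Rocha \cite{AR} treated finitely generated groups without parabolic elements in 1997. The first counterexamples are due to Astala and Zinsmeister \cite{AZ2}. Bishop \cite{Bi2,Bi3} then found a general obstruction, the existence of big deformations near infinity, and applied it to many groups of divergence type. Huo and Zinsmeister \cite{HZ} set out to find the range of validity of the property. They proved it for finitely generated groups (see also \cite{BCK}, and \cite{HS} for geometrically finite Kleinian groups), and disproved it for convergence groups of the first kind. For infinitely generated groups of the second kind they gave one family of counterexamples, in which $\Lambda_e$ has dimension one. Here we give a necessary and sufficient condition for groups of the second kind.

The condition involves the following invariant. Let $\tau_R(g)$ be the length of the part of the segment $[o,go]$ that lies within distance $R$ of the orbit $\Gamma o$, and put
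$$\Gamma(R,\eta)=\{g\in\Gamma:\tau_R(g)\le\eta|g|\}.$$
The exponent of this set decreases as $R\to\infty$ and $\eta\to0$. Its limit $\delta_\infty(\Gamma)$ is a form of the entropy at infinity of Schapira and Tapie \cite{ST}; see also \cite{GNST}. We call
$$d_\infty(\Gamma)=\max\{\delta_\infty(\Gamma),\HD(\Lambda_e(\Gamma))\}$$
the \emph{dimension at infinity}, and we say that $\Gamma$ has a \emph{gap} if $d_\infty(\Gamma)<\HD(\Lambda(\Gamma))$. Our first result is that a gap always gives analyticity.

\begin{theorem}\label{A}
Let $(\Gamma_t)$ be a holomorphic family of quasiconformal deformations of a non-elementary Kleinian group. If $\Gamma_{t_0}$ has a gap, then $t\mapsto\HD(\Lambda(\Gamma_t))$ is real-analytic near $t_0$.
\end{theorem}

Geometrically finite groups have a gap, so this contains the positive results quoted above. Under the condition $\delta_\infty<\delta$, Schapira and Tapie \cite{ST} proved that entropy is $C^1$ along perturbations of a negatively curved metric.

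Our main result is the converse for groups of the second kind. In the next two theorems $G$ is a torsion free, non-elementary Fuchsian group of the second kind, and $\Delta/G$ is not a pair of pants (with funnels or cusps). Every infinitely generated torsion free group of the second kind qualifies.

\begin{theorem}\label{B}
The following are equivalent:
\begin{enumerate}
\item[(i)] $G$ has Ruelle's property;
\item[(ii)] $G_\mu$ has a gap for every $\mu\in M^+(G)$;
\item[(iii)] $d_\infty(G_\mu)<\delta(G_\nu)$ for all $\mu,\nu\in M^+(G)$.
\end{enumerate}
The same equivalences hold for the strong Ruelle property, with $M(G)$ in place of $M^+(G)$. Either property implies $\HD(\Lambda(G))<1$.
\end{theorem}

The last sentence contains \cite[Theorem 1.4]{HZ}. For the strong property, the criterion can almost always be read from $G$ alone.

\begin{theorem}\label{C}
If $d_\infty(G)=0$, then $G$ has the strong Ruelle property. Conversely, if $G$ has the strong Ruelle property, then $d_\infty(G)\in\{0,\frac12\}$, and $d_\infty(G)=0$ when the injectivity radius of $\Delta/G$ is bounded below.
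\end{theorem}

\noindent{\bf Remark.} Infinitely generated groups with $d_\infty=0$ exist; an example ends the paper. The value $\frac12$ occurs for finitely generated groups with cusps. When $d_\infty(G)=\frac12$, and for the property defined by $M^+(G)$, Theorem \ref{B} still decides the question, but we do not reduce its condition to one on $G$ alone. Theorems \ref{B} and \ref{C} do not concern groups of the first kind, and we make no use of the example proposed in \cite[Theorem 1.2]{HZ}.

\smallskip
The proof of Theorem \ref{A} follows the pattern known for iterated function systems and countable Markov shifts \cite{MU,Sa}, with a random coding in place of a Markov partition. In Theorem \ref{B} we play compact deformations against deformations near infinity, as in \cite{AZ2,Bi3}. The new point is that for $s\le1$ the reciprocal of the Poincar\'e series is Lipschitz under compact deformations, uniformly in $s$, and grows at a definite rate in one direction. That direction comes from an infinitesimal version of Thurston's strip deformations (see \cite{DGK}). Theorem \ref{C} uses the Schwarz lemma and Uhlenbeck's minimal surfaces \cite{Uh}. The number $\frac12$ is the entropy of the thin part, as in \cite{EKP}.

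\section{Proof of Theorem \ref{A}}

Throughout, $C$ and $c$ are positive constants that may change from line to line, and $A\asymp B$ means $cB\le A\le CB$.

A $K$-quasiconformal map $f$ of $\Ch$ has a barycentric extension $\hat f$ to $\mathbb H^3$ \cite{DE}. It is natural under M\"obius maps and depends continuously on $f$. By the quasi-invariance of moduli of annuli,
\begin{equation}\label{qi}
K^{-1}\rho(p,q)-C(K)\le\rho(\hat fp,\hat fq)\le K\rho(p,q)+C(K).
\end{equation}

\begin{lemma}\label{dist}
Let a $K$-quasiconformal map conjugate $\Gamma$ to $\Gamma'$. Given $R',\eta'$, there are $R,\eta$ such that all but finitely many elements of $\Gamma(R,\eta)$ are carried into $\Gamma'(R',\eta')$. Each of $\delta$, $\delta_\infty$ and $\HD(\Lambda_e)$ changes by a factor of at most $K$.
\end{lemma}

\begin{proof}
Let $f$ be the map and $g'=fgf^{-1}$. By the Morse lemma, every $p'\in[o,g'o]$ lies at bounded distance from $\hat fp$ for some $p\in[o,go]$. If $p'$ is within $R'$ of $\Gamma'o$, then $p$ is within $R-1$ of $\Gamma o$, for a suitable $R$. Well separated points $p'$ give $2$-separated points $p$. Hence $\tau_{R'}(g')\le C(\tau_R(g)+1)$. With \eqref{qi}, this proves the first assertion and the bounds for $\delta$ and $\delta_\infty$. Finally, $f^{\pm1}$ are H\"older with exponent $1/K$ and preserve escaping points.
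\end{proof}

The same argument shows that $\delta_\infty$ does not depend on $o$. The theorem will follow from the next statement. Its first assertion is known from \cite{ST}, and comes out of the proof at no cost.

\begin{proposition}\label{spr}
Suppose that $\Omega(\Gamma)\neq\emptyset$ and $\delta_\infty(\Gamma)<\delta(\Gamma)$. Then $P_\Gamma(\delta(\Gamma))=\infty$. Moreover, $\delta(\Gamma_t)$ is real-analytic near $t=0$ for every holomorphic family of quasiconformal deformations with $\Gamma_0=\Gamma$.
\end{proposition}

\begin{proof}
Write $\Lambda=\Lambda(\Gamma)$ and $\delta=\delta(\Gamma)$, and assume $\infty\in\Omega(\Gamma)$. We have $\Gamma_t=F_t\Gamma F_t^{-1}$, where $F_t$ fixes $0,1,\infty$, depends holomorphically on $t$, and $F_0=\mathrm{id}$. We work on a disk of parameters where $F_t$ is $2$-quasiconformal. Put $g_t=F_tgF_t^{-1}$ and $|g|_t=\rho(o,g_to)$.

Only finitely many elements fix $\infty$. The poles $z_g=g^{-1}(\infty)$ of the others lie, together with $\Lambda$, in a bounded set, and $F_t^{\pm1}$ are uniformly $\frac12$-H\"older on bounded sets. If $c_g(t)$ is the lower left matrix entry of $g_t$, then
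\begin{equation}\label{der}
g_t'(F_tx)=c_g(t)^{-2}(F_tx-F_tz_g)^{-2},\qquad |c_g(t)|^2\asymp e^{|g|_t}.
\end{equation}
Call a pair $(g,x)\in\Gamma\times\Lambda$ \emph{$r$-aligned} if the ray $[o,gx)$ passes within distance $r$ of $go$. In that case $|g'(x)|\asymp e^{-|g|}$. Hence $|x-z_g|\asymp1$ and
\begin{equation}\label{al}
|g_t'(F_tx)|\asymp e^{-|g|_t},
\end{equation}
with constants depending on $r$.

Fix a set $Y\subset\Lambda$ of two points. For $R_0$ large enough the following hold.
\begin{enumerate}
\item[(A1)] Every $g$ is $R_0$-aligned with some $y\in Y$.
\item[(A2)] If $x\in\Lambda$ and $U$ is an open set meeting $\Lambda$, there are arbitrarily long $g$ such that $gx\in U$ and $(g,x)$ is $R_0$-aligned.
\end{enumerate}
The first follows from thinness of triangles. For the second, take high powers of a loxodromic element whose attracting point is in $U$ and whose repelling point is close to the point of $Y$ farthest from $x$.

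\smallskip
\emph{Step 1: the weights.} Choose $s_0\in(\delta_\infty(\Gamma),\delta)$, $R\ge R_0$ and $\eta$ so that $\Gamma(R-1,\eta)$ has exponent less than $s_0$. For $\theta\in(0,1)$ put
$$q(g)=(1-\theta)^{\tau_{R-1}(g)/(2R)}.$$
If $\theta$ is close to $1$, then $q(g)\le e^{-2|g|}$ outside $\Gamma(R-1,\eta)$. We fix such a $\theta$, so that
\begin{equation}\label{qsum}
\sum_g q(g)e^{-s_0|g|}<\infty.
\end{equation}

There is $c_0>0$ with the following property. If $(g,x)$ is $(R+1)$-aligned and $|x-x'|\le c_0$, then $(g,x')$ is $(R+2)$-aligned and $|gx-gx'|\le Ce^{-|g|}|x-x'|$. Fix $T$ so large that, for such pairs with $|g|\ge T$, both $Ce^{-|g|}$ and $|g_t'(F_tx)|$ are at most $\frac12$. In Step 3 we also need $T$ to be large compared with $R$.

Let $\chi$ be the piecewise linear function that equals $1$ on $[0,R]$ and $0$ on $[R+1,\infty)$. List $\Gamma$ in order of nondecreasing $|g|$, and write $h<g$ if $h$ comes earlier. For $\xi\in\Lambda$ put $p_g(\xi)=0$ if $|g|<T$, and otherwise
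$$p_g(\xi)=\theta\,\chi\big(\rho(go,[o,\xi))\big).$$
Put $w_g=p_g\prod_{h<g}(1-p_h)$. If each $g$ is selected independently with probability $p_g(\xi)$, then $w_g(\xi)$ is the probability that $g$ is the first one selected.

Suppose $(g,x)$ is $r$-aligned. Then $[o,go]$ lies within distance $1$ of $[o,gx)$, except for a piece of bounded length. Each orbit point accounts for at most $2R$ of the length $\tau_{R-1}(g)$. So, for any fixed $C'$, at least $\tau_{R-1}(g)/(2R)-C$ elements $h$ have $|h|\le|g|-C'$ and $p_h(gx)=\theta$. These elements can be chosen independently of $x$. Therefore
\begin{equation}\label{kill}
\prod_{|h|\le|g|-C'}(1-p_h(gx))\le Cq(g).
\end{equation}

In particular $w_g(gx)\le Cq(g)$. If $w_g(gx)>0$ and $|x-x'|\le c_0$, the rays $[o,gx)$ and $[o,gx')$ stay within $C|x-x'|$ of each other up to time $|g|$. Hence each factor of $w_g$ changes by at most $C|x-x'|$, and at most $C(1+|g|)$ factors change. The factors counted in \eqref{kill} do not change. It follows that $x\mapsto w_g(gx)$ has Lipschitz norm at most $C(1+|g|)q(g)$.

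\smallskip
\emph{Step 2: the operator.} On the space $B$ of $\frac12$-H\"older functions on $\Lambda$, define
$$L_{s,t}\varphi(x)=\sum_g w_g(gx)\,|g_t'(F_tx)|^s\,\varphi(gx).$$
For $(R+2)$-aligned pairs, let $\ell_g(t,x)$ be the branch of $\log\big(g_t'(F_tx)/g'(x)\big)$ that vanishes at $t=0$. It is holomorphic in $t$, and its real part is $O(1+|g|)$ by \eqref{qi} and \eqref{al}. So $|\ell_g(t,x)|\le C|t|(1+|g|)$ on a smaller disk. By \eqref{der}, its H\"older seminorm in $x$ is bounded independently of $g$.

The factor $|g_t'(F_tx)|^s$ is the value at $t'=\bar t$ of
$$|g'(x)|^s\exp\Big(\frac s2\big(\ell_g(t,x)+\overline{\ell_g(\overline{t'},x)}\big)\Big),$$
which is holomorphic in $(s,t,t')$. Fix $s_1\in(s_0,\delta)$. For $(s,t,t')$ near $(\delta,0,0)$ in $\mathbb C^3$, the term of the operator indexed by $g$ has norm at most $C(1+|g|)q(g)e^{-s_1|g|}$ on $B$. These bounds are summable by \eqref{qsum}. Thus $L_{s,t}$ is a real-analytic family of bounded operators on $B$ near $(\delta,0)$.

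\smallskip
\emph{Step 3: comparison with the Poincar\'e series.} For real $s$ put $r(s,t)=\lim_n\|L_{s,t}^n1\|_\infty^{1/n}$. We claim that, near $(\delta,0)$,
\begin{equation}\label{equiv}
P_{\Gamma_t}(s)<\infty\iff r(s,t)<1.
\end{equation}

Given $\xi\in\Lambda$, consider the following Markov chain on $\Gamma$. It starts at $\gamma_0=\mathrm{id}$, moves from $\gamma_n$ to $\gamma_{n+1}=\gamma_nk$ with probability $w_k(\gamma_n^{-1}\xi)$, and dies with the remaining probability. By the chain rule,
\begin{equation}\label{chain}
L_{s,t}^n1(x)=\sum_\gamma \mathrm{Prob}_{\gamma x}(\gamma_n=\gamma)\,|\gamma_t'(F_tx)|^s .
\end{equation}
If $\gamma_no$ is within $R+2$ of $[o,\xi)$, then $[\gamma_no,\xi)$ is within distance $1$ of $[o,\xi)$ after a time depending only on $R$. As $T$ is large, induction shows that every $\gamma_no$ is within $R+2$ of $[o,\xi)$, and that
$$|\gamma_{n+1}|=|\gamma_n|+|k|+O(R)>|\gamma_n|.$$

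So the chain visits each element at most once, and only $(R+2)$-aligned pairs $(\gamma,x)$ contribute to \eqref{chain}. By \eqref{al},
$$\psi:=\sum_{n\ge0}L^n_{s,t}1\le CP_{\Gamma_t}(s).$$
If the right side is finite, then $L_{s,t}\psi=\psi-1\le(1-c)\psi$, and so $r(s,t)<1$.

Conversely, let $r(s,t)<1$, so that $\psi$ is bounded. Given $g$, choose $y\in Y$ by (A1) and run the chain with $\xi=gy$. Let $\gamma$ be its last state with $|\gamma|\le|g|$, and put $h=\gamma^{-1}g$. Both $\gamma o$ and $go$ are close to $[o,\xi)$. Hence $(h,y)$ is $C$-aligned and $|h|=|g|-|\gamma|+O(R)$. For $\gamma$ to be the last such state, no $k$ with $|k|\le|h|-C'$ may be selected at the next step. Given that the chain is at $\gamma$, this has probability at most $Cq(h)$, by \eqref{kill}. Therefore
$$1\le C\sum_{\gamma h=g}\ \sum_n\mathrm{Prob}_{\gamma hy}(\gamma_n=\gamma)\,q(h),$$
where only $C$-aligned pairs $(h,y)$ occur. Multiply this by
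$$e^{-s|g|_t}\asymp|g_t'(F_ty)|^s\asymp|\gamma_t'(F_thy)|^s\,e^{-s|h|_t}$$
and sum over $g$. By \eqref{chain},
$$P_{\Gamma_t}(s)\le C\sum_{y\in Y}\sum_hq(h)e^{-s|h|_t}\,\psi(hy).$$
This is finite near $(\delta,0)$ by \eqref{qi} and \eqref{qsum}, which proves \eqref{equiv}.

\smallskip
\emph{Step 4: the leading eigenvalue.} Let $L=L_{\delta,0}$ and $r=r(\delta,0)$. By (A2), and because $\theta<1$, the operator $L$ sends every nonzero $\varphi\ge0$ to a strictly positive function. In particular $r>0$.

Write $L^n\varphi(x)=\sum W(x)\varphi(\gamma x)$, where the sum is over words of length $n$ and $\gamma$ is the product of the word. The norms $\|W\|_B$ are summable by Step 2. If $W(x)\ne0$ and $|x-x'|\le c_0$, then $|\gamma x-\gamma x'|\le2^{-n}|x-x'|$. Hence
$$\|L^n\varphi\|_B\le2^{-n/2}\|L^n1\|_\infty\|\varphi\|_B+C_n\|\varphi\|_\infty.$$
By Hennion's theorem \cite{He}, the essential spectral radius of $L$ on $B$ is at most $r/\sqrt2$. It is therefore smaller than the spectral radius, which is at least $r$. The Krein--Rutman theorem for strongly positive operators with this property (see \cite{Nu}) shows that the spectral radius is an isolated, algebraically simple eigenvalue with a positive eigenfunction.

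Analytic perturbation theory gives a real-analytic eigenvalue of $L_{s,t}$ near $(\delta,0)$. Its eigenfunction stays positive, so it equals $r(s,t)$. Now \eqref{equiv} gives $r(\delta,0)=1$ and $P_\Gamma(\delta)=\infty$. By the choice of $T$ we have $r(s+\varepsilon,t)\le2^{-\varepsilon}r(s,t)$, so $\partial_sr<0$. By \eqref{equiv} again, $\delta(\Gamma_t)$ is the solution of $r(s,t)=1$. It is real-analytic by the implicit function theorem.
\end{proof}

To deduce Theorem \ref{A}, take $t_0=0$. If $\Omega(\Gamma_0)$ is empty, the dimension is identically $2$. Otherwise the gap and \eqref{BJ} give $\delta(\Gamma_0)>d_\infty(\Gamma_0)$. By Lemma \ref{dist}, $\HD(\Lambda(\Gamma_t))=\delta(\Gamma_t)$ for small $t$, and Proposition \ref{spr} applies. \qed

\section{Proof of Theorem \ref{B}}

Let $M$ stand for either $M^+(G)$ or $M(G)$; the proof is the same in both cases. We write $\delta(\mu)$, $\delta_\infty(\mu)$, $d_\infty(\mu)$, $P(s,\mu)$ and $|g|_\mu$ for the quantities attached to $G_\mu$, and we put
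$$D(\mu)=\HD(\Lambda(G_\mu)),\qquad e(\mu)=\HD(\Lambda_e(G_\mu)).$$
The functions $\delta$ and $e$ are continuous in the $L^\infty$ norm, by Lemma \ref{dist}.

Let $X_n$ be the closed $n$-neighborhood of the orbit $G(0)$ in $\Delta$, together with its reflection in $\partial\Delta$. Two coefficients \emph{differ compactly} if they agree outside some $X_n$. We need three known facts.

\begin{lemma}\label{known}
\begin{enumerate}
\item[(a)] If $\|\mu_n\|_\infty\le k<1$ and $\mu_n\to\mu$ almost everywhere, then $\liminf\delta(\mu_n)\ge\delta(\mu)$.
\item[(b)] There is $\beta\in M^+(G)$, supported in some $X_n$, with $\delta(\beta)>1$.
\item[(c)] For this $\beta$ we have $D(t\beta)\le1$ when $t$ is small.
\end{enumerate}
\end{lemma}

Part (a) holds because $\delta$ is the supremum of the exponents of finitely generated subgroups, and these are lower semicontinuous under algebraic convergence \cite{BJ}. Part (b) is a theorem of Bishop (see \cite[Lemma 2.2]{HZ}) combined with (a); this is where pairs of pants are excluded. For (c), $G$ is of convergence type, so $|\beta|^2(1-|z|)^{-1}dxdy$ is a Carleson measure. Hence $f_{t\beta}(\partial\Delta)$ is rectifiable for small $t$; see \cite{Se,AZ1} and \cite[Section 2]{HZ}.

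The statement about $e$ in the next lemma is due to Bishop \cite{Bi1} when one of the two groups is Fuchsian.

\begin{lemma}\label{local}
If $\mu$ and $\nu$ differ compactly, then $\delta_\infty(\mu)=\delta_\infty(\nu)$ and $e(\mu)=e(\nu)$.
\end{lemma}

\begin{proof}
For $z,z'\in\Delta$ put $\rho_\mu(z,z')=\rho(\hat f_\mu z,\hat f_\mu z')$. Given $T$, there is $R$ such that
$$|\rho_\mu(z,z')-\rho_\nu(z,z')|\le1\quad\text{if }\rho(z,G(0))>R\text{ and }\rho(z,z')\le T.$$
Indeed, take a sequence of counterexamples with $R\to\infty$, move $z$ to $0$ by automorphisms of $\Delta$, and normalize both maps. The two coefficients then agree outside annuli shrinking to $\partial\Delta$. So the two maps have limits that differ by a M\"obius map. This contradicts the continuity and naturality of the extension.

Cut a segment $[0,z]$ into pieces of length $T$ and one shorter piece. Its image under $\hat f_\mu$ is a quasigeodesic. So, for large $T$, $\rho_\mu(0,z)$ equals the sum of the $\rho_\mu$-distances between consecutive division points, up to an error $C$ for each piece, with $C$ independent of $T$. The same holds for $\nu$. If $\tau$ is the length of the part of $[0,z]$ within $R+1$ of $G(0)$, at most $\tau+1$ division points lie within $R$ of $G(0)$. Hence
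\begin{equation}\label{loc}
|\rho_\mu(0,z)-\rho_\nu(0,z)|\le\frac CT\,\rho(0,z)+CT(\tau+1).
\end{equation}

On $G(R+1,T^{-2})$ this gives $|g|_\nu=(1+O(1/T))|g|_\mu+O(T)$. By Lemma \ref{dist}, $\delta_\infty(\mu)$ and $\delta_\infty(\nu)$ can both be computed from the sets $G(R,\eta)$, using the respective lengths. Letting $T\to\infty$, we see that they are equal.

If $\xi\in\Lambda_e(G)$, then \eqref{loc} gives $\rho_\nu(0,z)\sim\rho_\mu(0,z)$ as $z\to\xi$ radially. In the chordal metric this means that
$$\log|f_\nu(\zeta)-f_\nu(\xi)|\sim\log|f_\mu(\zeta)-f_\mu(\xi)|\quad\text{as }\zeta\to\xi\text{ in }\partial\Delta.$$
So for each $\alpha<1$, the set $f_\mu(\Lambda_e(G))$ is a countable union of sets on which $f_\nu f_\mu^{-1}$ is $\alpha$-H\"older. Thus $e(\nu)\le e(\mu)$, and equality follows by symmetry.
\end{proof}

The main lemma describes the Poincar\'e series at the critical exponent.

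\begin{lemma}\label{key}
Let $\mu\in M$ satisfy $\delta(\mu)=D(\mu)=d<1$.
\begin{enumerate}
\item[(a)] If $P(d,\mu)<\infty$ and $\mu+\sigma\in M$ differs compactly from $\mu$, then $P(d,\mu+t\sigma)<\infty$ for all small $t\ge0$.
\item[(b)] There is $\mu'\in M$ with $P(d,\mu')<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Gamma=G_\mu$. We consider holomorphic families $\Gamma_t=F_t\Gamma F_t^{-1}$ with $F_0=\mathrm{id}$, in which the dilatation of $F_t$ is supported in $\Gamma X$ for a compact set $X$ disjoint from $f_\mu(\partial\Delta)$. Choose three points of $f_\mu(\Ch\setminus\overline\Delta)\setminus\Gamma X$ in distinct orbits. Change coordinates so that they are $a$, $b$ and $\infty$, and normalize $F_t$ to fix $0,1,\infty$.

The orbits $A_t=F_t(\Gamma a)$ and $B_t=F_t(\Gamma b)$ are bounded, and $F_t$ is conformal near $\Gamma a\cup\Gamma b$. For $x=F_t(ga)$ put $m_x=|(F_t\circ g)'(a)|$, and define $m_y$ for $y\in B_t$ in the same way. By \eqref{der}, these weights are comparable to $e^{-|g|_t}$. The quantity
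$$\lambda(x,y)=\frac{m_xm_y}{|x-y|^2}\qquad(x\in A_t,\ y\in B_t)$$
is invariant under $\Gamma_t$. Put $\Pi(s,t)=\sum_{x\in A_t}\lambda(x,F_tb)^s$. Then
\begin{equation}\label{mass}
\Pi(s,t)\asymp\sum_{x\in A_t}m_x^s\asymp\sum_{y\in B_t}m_y^s\asymp P_{\Gamma_t}(s).
\end{equation}
Here and below the estimates are uniform in $s\in[d,1]$ and in all $2$-quasiconformal $F_t$ close to the identity.

\smallskip
\emph{The derivative of $\Pi$.} Let $t$ be real and let $\delta(\Gamma_t)<s\le1$. The velocity field $v=(\partial_tF_t)\circ F_t^{-1}$ has $\bar\partial v=\nu_t$, a bounded $\Gamma_t$-invariant Beltrami differential supported in $F_t(\Gamma X)$. The Cauchy--Pompeiu formula gives
$$\partial_t\log\lambda(x,y)=\re\Big(v'(x)+v'(y)-2\,\frac{v(x)-v(y)}{x-y}\Big)=-\frac1\pi\re\int_{\mathbb C}\nu_t\,\Theta_{x,y}\,dA,$$
where
$$\Theta_{x,y}(z)=\frac{(x-y)^2}{(z-x)^2(z-y)^2}.$$
For $x=F_t(ga)$, the function $\log\lambda(x,F_tb)$ is harmonic in complex $t$ and is $O(1+|g|)$. So its derivative is $O(1+|g|)$, and $\Pi$ may be differentiated term by term. Cut the integral into translates of a fundamental set $X_t\subset F_t(X)$ for the support of $\nu_t$. Since $\Theta_{x,y}\,dz^2$ is M\"obius covariant, we get
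\begin{equation}\label{var}
\partial_t\Pi=-\frac s\pi\re\int_{X_t}\nu_t\,Q\,dA,\qquad Q=\sum_{x\in A_t}\sum_{y\in B_t}\lambda(x,y)^s\,\Theta_{x,y}.
\end{equation}
The terms of $Q$ have modulus $m_x^sm_y^s|x-y|^{2-2s}|z-x|^{-2}|z-y|^{-2}$. Since $s\le1$, the factor $|x-y|^{2-2s}$ is bounded. By \eqref{mass}, for small $t$,
\begin{equation}\label{Qbound}
|Q|\le C\,\Pi^2\quad\text{on each compact subset of }\Omega'=\mathbb C\setminus(\Lambda(\Gamma)\cup\Gamma a\cup\Gamma b).
\end{equation}
This justifies the rearrangement above. It also shows that
\begin{equation}\label{lip}
|\partial_t(1/\Pi)|\le C,
\end{equation}
with $C$ depending on the family but not on $s$.

\smallskip
\emph{Proof of (a).} Take the family $\mu+t\sigma$. We have $1/\Pi(s,0)\ge c$ for $s\in(d,1)$. Choose $t_1>0$ so small that \eqref{lip} holds on $[0,t_1]$ and $Ct_1\le c/2$.

Fix $s\in(d,1)$, and suppose there is a first $t_2\le t_1$ with $\delta(\Gamma_{t_2})=s$. By \eqref{lip}, $\Pi(s,t)\le2/c$ on $[0,t_2)$, so $\Pi(s,t_2)<\infty$ by Fatou's lemma. But Lemma \ref{local} gives $\delta_\infty(\Gamma_{t_2})=\delta_\infty(\mu)\le d<s$. This contradicts Proposition \ref{spr}. Hence $\delta(\Gamma_t)<s$ and $\Pi(s,t)\le2/c$ on all of $[0,t_1]$. Letting $s\downarrow d$ proves (a).

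\smallskip
\emph{Proof of (b).} Choose $a,b,\infty$ first, with $0\in\Lambda(\Gamma)$. Let $X\subset f_\mu(\Delta)$ be a closed disk disjoint from its translates. Since $\HD(\Lambda(\Gamma))<1$, almost every circle centered at $0$ lies in $\Omega'$. Fix such a circle $\mathcal C$ that has limit points on both sides. The complement of $\Omega'$ is totally disconnected, so $\Omega'$ is connected. Choose a domain $W\Subset\Omega'$ that contains $\mathcal C$ and $X$.

Put $\ell(Q)=\frac1{2\pi i}\oint_{\mathcal C}zQ(z)\,dz$. By the residue theorem, $\ell(\Theta_{x,y})=0$ if $x$ and $y$ lie on the same side of $\mathcal C$. If $x$ is inside and $y$ is outside, then
$$\re\ell(\Theta_{x,y})=\re\frac{y+x}{y-x}=\frac{|y|^2-|x|^2}{|y-x|^2}\ge c,$$
and the remaining case is symmetric.

Each side of $\mathcal C$ carries a fixed proportion of the sums in \eqref{mass}. Indeed, let $U$ be a small disk on that side which meets $\Lambda(\Gamma)$. There are $\gamma_1,\gamma_2\in\Gamma$ with $\gamma_1^{-1}U\cup\gamma_2^{-1}U=\Ch$, and multiplication by $\gamma_i$ changes the weights by a bounded factor. It follows that $\re\ell(Q)\ge c\,\Pi^2$. With \eqref{Qbound}, this shows that for small $t$ the function $Q/\Pi^2$ belongs to
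$$\mathcal K=\{q\text{ holomorphic on }W:\ |q|\le C,\ \re\ell(q)\ge c\}.$$
The set $\mathcal K$ does not depend on $s$ or on the family.

By Montel's theorem and the identity theorem, the restrictions to $X$ of the functions in $\mathcal K$ form a compact convex subset of $L^1(X)$ that does not contain $0$. By the Hahn--Banach theorem there is $\nu\in L^\infty(X)$ with $\re\int_X\nu q\,dA\ge2$ for all $q\in\mathcal K$. Extend $\nu$ to a $\Gamma$-invariant Beltrami differential supported in $\Gamma X$, and let $F_t$ have dilatation $t\nu$. The dilatation of $F_t\circ f_\mu$ belongs to $M$ and differs compactly from $\mu$. By a change of variables,
$$\int_{F_t(X)}\nu_t\,q\,dA=\int_X\nu\,(q\circ F_t)(\partial F_t)^2\,dA.$$
As $t\to0$, we have $F_t\to\mathrm{id}$ uniformly on $X$ and $\partial F_t\to1$ in $L^2(X)$. So for small $t$ the real part of this integral is at least $1$, for all $q\in\mathcal K$.

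Now \eqref{var} gives $\partial_t(1/\Pi)\ge d/\pi$ on an interval $[0,t_1]$, wherever $\delta(\Gamma_t)<s\le1$. The continuation argument in (a) yields $\Pi(s,t_1)\le\pi/(dt_1)$ for all $s\in(d,1)$. Letting $s\downarrow d$ proves (b).
\end{proof}

We turn to the theorem. Clearly (iii) implies (ii), and (ii) implies (i) by Theorem \ref{A}. Assume (i). Analyticity is a local matter, so $D$ is real-analytic along every line segment in $M$. We prove (iii) in four steps. Put $m=\inf_{\nu\in M}\delta(\nu)$.

\smallskip
\emph{Step 1: $D=\delta$ on $M$, and $m<1$.} Suppose that $e(\mu)>\delta(\mu)$. Let $\beta$ and $X_n$ be as in Lemma \ref{known}(b). For $u\in[0,1]$, let $\mu^u$ equal $\beta$ on $X_n$ and $u\mu$ elsewhere. If $u$ is close to $1$, then $e>\delta$ near $u\mu$. By Lemma \ref{local}, $D$ is then constant on an initial part of the segment from $u\mu$ to $\mu^u$, and hence on all of it. So $D(u\mu)=D(\mu^u)$ for $u$ near $1$. Both sides are analytic in $u\in[0,1]$. At $u=0$ we get $1\ge D(0)=D(\beta)>1$, which is absurd. Thus $D=\delta$.

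If $m\ge1$, Lemma \ref{known}(c) gives $D(t\beta)=1$ for small $t$. Then $D(\beta)=1$ by analyticity, which is false. So $m<1$.

\smallskip
\emph{Step 2: if $s<1$ and $P(s,\mu)<\infty$, then $\delta(\mu)<s$.} Otherwise $\delta(\mu)=s$, and Proposition \ref{spr} gives $\delta_\infty(\mu)=s$. Let $\mu+\sigma$ equal $\beta$ on $X_n$ and $\mu$ elsewhere. By Lemma \ref{known}(a), we can take $n$ so large that $\delta(\mu+\sigma)>1$. For small $t\ge0$ we have $\delta(\mu+t\sigma)\le s$ by Lemma \ref{key}(a), and $\delta(\mu+t\sigma)\ge s$ by Lemma \ref{local}. By analyticity $\delta(\mu+\sigma)=s<1$, a contradiction.

\smallskip
\emph{Step 3: $d_\infty(\mu)\le m$ for every $\mu$.} If not, choose $\nu_1\in M$ and $s$ with
$$\delta(\nu_1)<s<\min\{1,d_\infty(\mu)\}.$$
We construct a coefficient that violates Step 2. Put $N=P(s,\nu_1)+1$. All coefficients below have norm at most $k=\max(\|\mu\|_\infty,\|\nu_1\|_\infty)$. On this set each $|g|_\nu$ is continuous under almost everywhere convergence of $\nu$, and $|g|_\nu\to\infty$ as $|g|\to\infty$, uniformly in $\nu$.

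Suppose $\nu_j$ has been defined and $P(s,\nu_j)<N$. Choose $N_j$ strictly between these two numbers. For $u\in[0,1]$, let $\nu_{n,u}$ equal $\nu_j$ on $X_n$ and $(1-u)\nu_j+u\mu$ elsewhere. The function $u\mapsto P(s,\nu_{n,u})$ is lower semicontinuous. By Step 2 and \eqref{qi}, it is continuous wherever it is finite. It is infinite at $u=1$, because
$$\delta(\nu_{n,1})\ge d_\infty(\nu_{n,1})=d_\infty(\mu)>s$$
by Step 1 and Lemma \ref{local}. So it takes the value $N_j$ at some $u_n$.

As $n\to\infty$, $\nu_{n,u_n}\to\nu_j$ almost everywhere. The excess $N_j-P(s,\nu_j)$ is therefore carried by longer and longer elements, and
$$P(s-1/j,\nu_{n,u_n})\to\infty.$$
Take $\nu_{j+1}=\nu_{n,u_n}$, with $n=n_j$ so large that some finite part of the series $P(s-1/j,\nu_{j+1})$ exceeds $j$. We also require $n_{j+1}>n_j$ to be so large that this finite sum exceeds $j$ for every coefficient of norm at most $k$ that agrees with $\nu_{j+1}$ on $X_{n_{j+1}}$.

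The $\nu_j$ converge almost everywhere to some $\nu\in M$. By Fatou's lemma $P(s,\nu)\le N$. On the other hand $P(s-1/j,\nu)>j$ for all $j$, so $\delta(\nu)=s$. This contradicts Step 2.

\smallskip
\emph{Step 4: the infimum $m$ is not attained.} If $\delta(\mu)=m$, then Step 1 and Lemma \ref{key}(b) give $\mu'$ with $P(m,\mu')<\infty$. By Step 2, $\delta(\mu')<m$, which is impossible.

\smallskip
Steps 3 and 4 give $d_\infty(\mu)\le m<\delta(\nu)$, which is (iii). Finally, (iii) and Proposition \ref{spr} show that $\HD(\Lambda(G))=\delta(G)$ and $P_G(\delta(G))=\infty$. A group of the second kind has $P_G(1)<\infty$. Hence $\HD(\Lambda(G))<1$. \qed

\section{Proof of Theorem \ref{C}}

If $d_\infty(G)=0$, then $d_\infty(\mu)=0$ for all $\mu\in M(G)$, by Lemma \ref{dist}. Since $\delta(\mu)>0$, Theorem \ref{A} gives the strong Ruelle property.

For the converse we need one deformation that lengthens geodesics and one that shortens them. Write $S=\Delta/G$.

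\begin{lemma}\label{long}
We have $\inf_{\nu\in M(G)}\delta(\nu)\le\delta_\infty(G)$.
\end{lemma}

\begin{proof}
Let $s>\delta_\infty(G)$. Choose $R,\eta$ so that $G(R,\eta)$ has exponent less than $s$. Then choose $B>1$ with $s(1+(B-1)\eta)>1$, and $r$ with $\cosh r\ge B$.

The bordered surface $\overline S=(\overline\Delta\setminus\Lambda(G))/G$ has nonempty border. Take a smooth simple arc that starts on the border and is $\varepsilon$-dense in the $(R+r)$-ball about the base point. Remove a thin closed neighborhood of this arc from $S$, and call the result $S'$. There is a quasiconformal homeomorphism $S\to S'$ that is the identity outside a compact subset of $\overline S$ and is homotopic to the identity in $S$.

The preimage $\Delta'\subset\Delta$ of $S'$ is simply connected. Lift the homeomorphism, compose it with a Riemann map of $\Delta'$, and reflect. This gives a Fuchsian deformation $G_\nu$, whose action on its disk is isometric to the action of $G$ on $\Delta'$.

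By the Schwarz lemma, the hyperbolic metric of $\Delta'$ is at least that of $\Delta$. If $\varepsilon$ is small, Koebe's theorem shows that it is at least $B$ times that of $\Delta$ within distance $R+r$ of $G(0)$.

Fix $o'\in\Delta'$. Take a path in $\Delta'$ from $o'$ to $go'$, and project it orthogonally onto the line through $0$ and $g(0)$. At distance $h$ from the line, the projection contracts by the factor $1/\cosh h$. Suppose a point of the path projects to within $R$ of $G(0)$. Then either the point is within $R+r$ of $G(0)$, or $\cosh h\ge B$. In both cases the length element of $\Delta'$ is at least $B$ times the projected one. Hence
$$|g|_\nu\ge|g|+(B-1)\tau_R(g)-C.$$
So $P(s,\nu)$ converges on $G(R,\eta)$, and, by the choice of $B$, on its complement as well.
\end{proof}

Fix a small $\varepsilon_0>0$. The \emph{thin part} of $S$ is the set where the injectivity radius is less than $\varepsilon_0$, and the rest is the \emph{thick part}. The thin part lifts to horoballs and to neighborhoods of axes of short geodesics. We choose $\varepsilon_0$ so that these components are at distance at least $1$ from each other and from $0$. If the injectivity radius is bounded below, we arrange that the thin part is empty.

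Let $Z$ be the union of the thick part and the short geodesics. Let $\omega(g)$ be the length of the part of $[0,g(0)]$ that projects to within distance $1$ of $Z$.

\begin{lemma}\label{short}
If $\delta(G)<1$, there is $\mu\in M(G)$ such that $|g|_\mu\le|g|-c\,\omega(g)+C$ for all $g\in G$.
\end{lemma}

\begin{proof}
For a quadratic differential $\psi$, let $|\psi|$ be its pointwise hyperbolic norm. The Bergman projection $\mathcal B$ (see \cite{Kr}) takes bounded measurable quadratic differentials on $S$ to bounded holomorphic ones. On $\Delta$ it satisfies
\begin{equation}\label{berg}
|\mathcal B\psi|(z)\le C\int_\Delta e^{-2\rho(z,w)}|\psi|(w)\,dA_{\mathrm{hyp}}(w).
\end{equation}

We claim that there is $c_1>0$ with the following property. For each $z\in Z$ there is $\psi_z$, supported in the unit ball of $S$ about $z$, such that $|\psi_z|\le1$ and $|\mathcal B\psi_z|\ge c_1$ somewhere in that ball.

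First let $z$ lie on a short geodesic. Lift it to the imaginary axis in the upper half-plane, and restrict $d\zeta^2/\zeta^2$ to the $\frac12$-neighborhood of the axis. By dilation invariance, the projection of this restriction is a fixed positive multiple of $d\zeta^2/\zeta^2$. By the collar lemma and \eqref{berg}, the other lifts contribute arbitrarily little near the axis when $\varepsilon_0$ is small. So the claim holds at such points.

Now suppose the claim fails along a sequence of thick points $z_n$. Conjugate $G$ to $G_n$ so that $0$ lies over $z_n$, and pass to a geometric limit $H$, which is discrete and torsion free. Since $\delta(G)<1$, the bottom of the spectrum of $S$ is positive \cite{Su}. So $\Delta/H$ has infinite area; otherwise we could transplant to $S$ compactly supported test functions with arbitrarily small Rayleigh quotient. Hence $\Delta/H$ carries a nonzero integrable holomorphic quadratic differential $\varphi_0$.

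Restrict $\varphi_0$ to the ball of radius $\varepsilon_0/2$ about $0$, and scale it to have norm at most $1$. Let $\psi$ and $\psi_n$ be its periodizations under $H$ and $G_n$. The pairing of $\mathcal B\psi$ with $\varphi_0$ equals that of $\psi$ with $\varphi_0$, which is positive. So $\mathcal B\psi$ does not vanish identically on the ball. Since $\psi_n\to\psi$ boundedly almost everywhere, $\mathcal B\psi_n\to\mathcal B\psi$ locally uniformly. This contradiction proves the claim.

Let $Z_0$ be a maximal $R_1$-separated subset of $Z$, and put $\varphi=\mathcal B\big(\sum_{z\in Z_0}\psi_z\big)$. By \eqref{berg}, near a point of $Z_0$ the other terms contribute $O(e^{-R_1})$. So, for large $R_1$, every point of $Z$ is within $R_1+1$ of a point where $|\varphi|\ge c_1/2$.

Let $\nabla^2$ be the hyperbolic Laplacian. The operator $\mathcal G=(2-\nabla^2)^{-1}$ has a positive kernel and has norm $\frac12$ on $L^\infty(\Delta)$. Since $|\varphi|$ is Lipschitz, $\mathcal G|\varphi|^2\ge c$ within distance $1$ of the preimage of $Z$.

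Multiply $\varphi$ by a small constant. By the contraction principle, the equation
$$u=-\mathcal G\big(e^{2u}-1-2u+|\varphi|^2e^{-2u}\big)$$
has a small, bounded, $G$-invariant solution. It satisfies $u\le0$, and hence $u\le-\mathcal G|\varphi|^2$. It also solves
$$\nabla^2u=e^{2u}-1+|\varphi|^2e^{-2u}.$$
This is the Gauss equation for a minimal surface in $\mathbb H^3$ whose metric is $e^{2u}$ times the hyperbolic one and whose second fundamental form is $\re\varphi$; see \cite{Uh}.

We obtain a complete equivariant immersion $\Delta\to\mathbb H^3$ with uniformly small principal curvatures. By Epstein's theorem \cite{Ep}, its two Gauss maps fit together to an equivariant quasiconformal homeomorphism of $\Ch$. So its holonomy group is $G_\mu$ for some $\mu\in M(G)$. Finally,
$$|g|_\mu\le\int_{[0,g(0)]}e^u\,ds+C\le|g|-c\,\omega(g)+C.\qedhere$$
\end{proof}

It remains to count the geodesics that this deformation hardly shortens. Put
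$$A(R,\eta)=\{g\in G(R,\eta):\omega(g)\le\eta|g|\}.$$

\begin{lemma}\label{thin}
\begin{enumerate}
\item[(a)] The exponent of $A(R,\eta)$ is at most $\frac12+o(1)$ as $\eta\to0$.
\item[(b)] If every $A(R,\eta)$ is infinite, then $\delta_\infty(G)\ge\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two points at arc distance $u$ on a horocycle, or on a curve equidistant from a geodesic, are at a distance $L$ with $u\le2\sinh(L/2)$. Reflecting one of the points in the geodesic only increases $L$. So a ball of radius $L$ centered on the boundary of a thin component contains at most $Ce^{L/2}$ of the length of that boundary.

Let $g\in A(R,\eta)$ with $n-1<|g|\le n$. Let $J$ be the set of $j\in\{0,\dots,n-1\}$ such that $[0,g(0)]$ passes through a thick point $p_j$ during the time interval $[j,j+1]$. Then $J$ contains $0$ and $n-1$, and $\#J\le\eta n+1$. Fix a maximal $1$-separated set in $\Delta$, and record $J$ together with a nearest point of this set to each $p_j$. These data determine $g$ up to a bounded number of choices.

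Let $j<j'$ be consecutive elements of $J$. Either $j'=j+1$, or both $p_j$ and $p_{j'}$ are within $1$ of the boundary of one thin component. Only boundedly many components come close to $p_j$. So, given the point recorded for $j$, there are at most $Ce^{(j'-j)/2}$ possibilities for the next one. The number of such $g$ is therefore at most
$$\sum_{i\le\eta n+1}\binom ni\,C^{i+1}e^{n/2},$$
and (a) follows.

\smallskip
(b) In this part the constants do not depend on $R$ or $\eta$. Let $g\in A(R,\eta)$ be long. The segment $[0,g(0)]$ passes through $n\le\omega(g)$ thin components. Let $q_i$ be its deepest point in the $i$th component, at distance $t_i$ from the boundary. The length of this passage is at most $2t_i+C$, plus the time spent within distance $1$ of the axis, if there is one. Hence
$$\sum t_i\ge(\tfrac12-C\eta)|g|.$$

Let $\gamma_i$ generate the stabilizer of the $i$th component. It moves unit tangent vectors at $q_i$ by at most $Ce^{-t_i}$. Fix a small $\varepsilon>0$, and consider the elements
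$$g(\mathbf k)=\gamma_1^{k_1}\cdots\gamma_n^{k_n}g,\qquad 0\le k_i\le\varepsilon e^{t_i}.$$
The segments
$$[0,q_1],\quad\gamma_1^{k_1}[q_1,q_2],\quad\dots,\quad\gamma_1^{k_1}\cdots\gamma_n^{k_n}[q_n,g(0)]$$
have length at least $1$. They form a broken path whose jumps in the unit tangent bundle are at most $C\varepsilon$. By the shadowing lemma, the segment $[0,g(\mathbf k)(0)]$ stays $C\varepsilon$-close to this path, and its length is $|g|+O(n)$. So $g(\mathbf k)\in G(R-1,C\eta)$ when $\eta$ is small.

These elements are distinct. Indeed, suppose $\mathbf k$ and $\mathbf k'$ first differ at the index $i$. Let $I$ be the part of $[0,g(0)]$ from $q_i$ to its exit from the $i$th component. Up to a common translate, the two paths contain $\gamma_i^{k_i}I$ and $\gamma_i^{k_i'}I$. These segments have equal length and $C\varepsilon$-close initial points, but their endpoints are at least $2\varepsilon_0$ apart. For small $\varepsilon$, one oriented geodesic cannot shadow both.

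Thus $G(R-1,C\eta)$ contains at least $\varepsilon^ne^{\sum t_i}\ge e^{(1/2-C\eta)|g|}$ elements of length at most $(1+C\eta)|g|$. Since $g$ can be arbitrarily long, its exponent is at least $\frac12-C\eta$. Let $R\to\infty$ and $\eta\to0$.
\end{proof}

We now complete the proof of the theorem. Suppose that $G$ has the strong Ruelle property, and put $d=\delta_\infty(G)$. By Theorem \ref{B} and Lemma \ref{long}, we have $\delta(G)<1$ and
\begin{equation}\label{max}
d_\infty(\mu)\le d\qquad\text{for all }\mu\in M(G).
\end{equation}
In particular $d_\infty(G)=d$. Assume $d>0$.

We claim that every $A(R,\eta)$ has exponent at least $d$. Suppose this fails for some $R,\eta$. For $R'\ge R$ and $\eta'\le\eta$, the set $G(R',\eta')$ has exponent at least $d$. So the same is true of $G(R',\eta')\setminus A(R,\eta)$. On this set $\omega(g)>\eta|g|$, and the deformation $\mu$ of Lemma \ref{short} satisfies
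$$|g|_\mu\le(1-c\eta)|g|+C.$$
Since $R'$ and $\eta'$ are arbitrary, Lemma \ref{dist} gives $\delta_\infty(\mu)\ge d/(1-c\eta)>d$. This contradicts \eqref{max} and proves the claim.

Both parts of Lemma \ref{thin} now apply, and $d=\frac12$. If the injectivity radius is bounded below, then $\omega(g)=|g|$, so $A(R,\frac12)$ contains only the identity. This contradicts the claim, and so $d=0$ in that case. \qed

\medskip
\noindent{\bf Example.} Take half-planes $H_n^\pm\subset\Delta$, $n\ge1$, with pairwise disjoint closures in $\overline\Delta$, shrinking to a point $\xi_0$ that lies in none of these closures. Arrange that each $H_n^\pm$ is at distance at least $n$ from $0$ and from all the other half-planes. Let $g_n$ map the exterior of $H_n^-$ onto $H_n^+$. The $g_n$ freely generate a group $G$ of the second kind.

A reduced word $g$ whose letters have indices $n_1,\dots,n_k$ satisfies $|g|\ge\sum n_i$. The sides $\partial H_n^\pm$ end at ordinary points. So for each $N$ there is $R$ such that $g$ has at most $\tau_R(g)+1$ letters of index at most $N$. Hence
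$$\sum_{g\in G(R,\eta)}e^{-2s|g|}\le C\sum_{k\ge0}\Big(2Ne^{-s/\eta}+2\sum_{n>N}e^{-sn}\Big)^k.$$
For any $s>0$, this is finite if $N$ is large and $\eta$ is small. So $\delta_\infty(G)=0$.

An escaping point either lies in $G\xi_0$ or is coded by an infinite word whose indices tend to infinity. The arc determined by a finite word has length at most $Ce^{-\sum n_i}$. Covering by these arcs gives $\HD(\Lambda_e(G))=0$. By Theorem \ref{C}, this infinitely generated group has the strong Ruelle property.

\end{document}
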